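# A short proof of transversality for the Fibonacci Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Gorodetski and Yessen proved that, at every coupling, the line of initial conditions of the Fibonacci Hamiltonian is transversal to the stable manifolds of the trace map. We prove this in about a page, using an inequality for 2×2 matrices and a maximum principle for the trace recursion. The same two lemmas give a short proof of Cantat's theorem that the trace map is hyperbolic. We deduce that the spectrum is a dynamically defined Cantor set, and we give a short direct proof that all its gaps are open.

## 1. Introduction

Fix $\lambda>0$. Put $\varphi=(1+\sqrt5)/2$ and $\alpha=1/\varphi$. The Fibonacci Hamiltonian on $\ell^2(\mathbb Z)$ is
$$(Hu)(n)=u(n+1)+u(n-1)+\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,u(n).$$
Its spectrum $\Sigma$ and its integrated density of states $N$ do not depend on $\omega$.

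The trace map $T(x,y,z)=(2xy-z,x,y)$ preserves
$$G(x,y,z)=x^2+y^2+z^2-2xyz-1,$$
so it is a diffeomorphism of the smooth surface $S=\{G=\lambda^2/4\}$. This surface contains the line of initial conditions
$$\ell(E)=\Big(\frac{E-\lambda}2,\ \frac E2,\ 1\Big),\qquad E\in\mathbb R.$$
Sütő [Su] proved that $E\in\Sigma$ if and only if the forward orbit of $\ell(E)$ is bounded, and that the bound is uniform on $\Sigma$. Let $\Lambda\subset S$ be the set of points whose full orbit is bounded.

The central theorem of [DGY] is Theorem 1.5 there (we use the arXiv numbering). It is the last sentence of the following statement.

**Theorem A (transversality).** *Let $\lambda>0$. If the forward orbit of $\ell(E)$ is bounded, then*
$$\limsup_{k\to\infty}\ \varphi^{-k}\,\|DT^k\,\ell'(E)\|>0.$$
*Consequently, $\ell$ intersects the stable manifolds of $\Lambda$ transversally.*

The stable manifolds exist by the next theorem, which [DGY] quotes and which we also prove.

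**Theorem B (hyperbolicity).** *For every $\lambda>0$, $\Lambda$ is a compact, locally maximal hyperbolic set of $T|_S$.*

The three spectral theorems that [DGY] deduces directly from transversality (Theorems 1.1, 1.4 and 1.3 there) are as follows.

**Corollary C.** *For every $\lambda>0$, $\Sigma$ is a dynamically defined Cantor set. In particular, its local and global Hausdorff and box dimensions all coincide. The density of states measure $dN$ is exact-dimensional.*

**Theorem D (all gaps are open).** *For every $\lambda>0$, $N(\mathbb R\setminus\Sigma)=[0,1]\cap(\mathbb Z+\varphi\mathbb Z)$.*

### Previous work

Hyperbolicity and transversality were proved by Casdagli [Cas] for $\lambda\ge16$, and by Damanik and Gorodetski [DG09] for small $\lambda$. Cantat [Can] proved Theorem B for all $\lambda$ by adapting the theory of complex Hénon maps to cubic surfaces.

Transversality for all $\lambda$ is due to Damanik, Gorodetski and Yessen [DGY]. They start from small coupling and consider a first coupling at which a tangency occurs. They complexify the stable lamination, exclude higher-order tangencies using Hurwitz's theorem, and exclude quadratic tangencies through four cases of unfolding. The last case requires the description of gap edges from [DG11]. The extension to Jacobi matrices in [FTY] reuses this argument. I know of no other proof that covers all couplings.

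Theorem D was proved by Raymond [Ra] for $\lambda>4$, in [DG11] for small $\lambda$, and in [DGY] for all $\lambda$. Band, Beckus and Loewy [BBL] extended it to all irrational frequencies by analysing the band hierarchy of the periodic approximants.

### What is new

The contribution of this paper is the proofs.

* The proof of Theorem A (§2) treats one coupling and one energy at a time. It uses no complex analysis, no continuation in $\lambda$, no result at small or large coupling, and no spectral theory.
* The proof of Theorem B (§3) uses the same two lemmas and the standard norm-growth criterion for $SL(2,\mathbb R)$ cocycles.
* The proof of Theorem D (§5) uses translation numbers and the intermediate value theorem. It needs neither hyperbolicity nor a band hierarchy.

Corollary C (§4) follows from transversality by the known route, as in [DGY]. I do not reprove the further results of [DGY] on transport exponents, dimension and Hölder exponent formulas, their strict inequalities, or their asymptotics. Those results use a second transversality statement, [DGY, Proposition 3.1], which is also obtained in §3.

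The tools are classical. Lemma 1 is a version of the Deift–Simon bound on the derivative of the rotation number [DS], stated for monotone families of matrices (compare [AK]). The deformation in §3 is Goldman's twist flow [Go]. Lemma 3 is a variant of Sütő's escape criterion [Su].

**Notation.** Let $F_{-1}=0$, $F_0=1$ and $F_{k+1}=F_k+F_{k-1}$. For $p\in S$ write $T^kp=(x_{k+1},x_k,x_{k-1})$, so that
$$x_{k+1}+x_{k-2}=2x_kx_{k-1}\qquad(k\in\mathbb Z).\tag{1}$$

## 2. Proof of transversality

We show that $x_k'(E)$ is exponentially large whenever $x_k(E)$ lies well inside $(-1,1)$, and that this happens infinitely often on every bounded orbit.

Given $M_0,M_1\in SL(2,\mathbb R)$, put
$$M_{-1}=M_1M_0^{-1},\qquad M_{k+1}=M_{k-1}M_k,\qquad x_k=\tfrac12\operatorname{tr}M_k.$$
By Cayley–Hamilton, $M_{k+1}+M_{k-2}^{-1}=M_{k-1}(M_k+M_k^{-1})=2x_kM_{k-1}$. Taking traces shows that the $x_k$ satisfy (1) for $k\ge1$.

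Now let $M_0,M_1$ depend smoothly on a real parameter. Since $M_k^{-1}M_k'$ is traceless, we can write
$$M_k'=M_kJQ_k,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Q_k\text{ symmetric}.$$

**Lemma 1.** *If $Q_0$ and $Q_1$ are positive semidefinite, then so is every $Q_k$ with $k\ge0$, and the numbers $s_k=\sqrt{\det Q_k}$ satisfy*
$$s_{k+2}\ge s_{k+1}+s_k,\qquad (x_k')^2\ge(1-x_k^2)\,s_k^2 .$$

*Proof.* Let $P,Q$ be real symmetric $2\times2$ matrices with $Q\ge0$. The eigenvalues of $PQ$ are those of $Q^{1/2}PQ^{1/2}$, so they are real. Hence
$$(\operatorname{tr}PQ)^2\ge4\det P\,\det Q.\tag{2}$$
If also $P\ge0$, then (2) applied to the adjugate of $P$ gives Minkowski's inequality:
$$\det(P+Q)=\det P+\det Q+\operatorname{tr}(\operatorname{adj}(P)\,Q)\ge\big(\sqrt{\det P}+\sqrt{\det Q}\big)^2.$$

Differentiate $M_{k+2}=M_kM_{k+1}$ and use $M^{-1}J=JM^{\mathsf T}$, which holds on $SL(2,\mathbb R)$. This gives
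$$Q_{k+2}=M_{k+1}^{\mathsf T}Q_kM_{k+1}+Q_{k+1}.\tag{3}$$
So all $Q_k\ge0$, and Minkowski's inequality gives $s_{k+2}\ge s_{k+1}+s_k$.

Write $M_k=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, and let $P$ be the symmetric part of $M_kJ$. Then
$$2x_k'=\operatorname{tr}PQ_k,\qquad \det P=-bc-\tfrac14(a-d)^2=1-x_k^2 .$$
The second inequality is therefore (2). ∎

**Lemma 2.** *If $p\in S$ has bounded forward orbit, then $\liminf_{k\to\infty}|x_k|<1$.*

*Proof.* Suppose not. The $\omega$-limit set of $p$ is then a nonempty compact subset of $S$, invariant under $T^{\pm1}$, on which every coordinate has modulus at least $1$. Choose a point of this set at which $|x_0|$ attains its maximum $m$. Its sequence satisfies $1\le|x_k|\le m$ for all $k\in\mathbb Z$.

By (1) with $k=0$, we have $2m\le|x_1|+|x_{-2}|$, so $|x_1|=m$. By (1) with $k=1$, we have $2m^2\le|x_2|+|x_{-1}|\le2m$, so $m=1$.

Thus every $x_k$ is $\pm1$, and $x_2+x_{-1}=2x_1x_0$ forces $x_{-1}=x_1x_0$. But then $G(x_1,x_0,x_{-1})=3-2-1=0$, which contradicts $\lambda>0$. ∎

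**Proof of Theorem A.** Take the transfer matrices
$$M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad M_1=\begin{pmatrix}E-\lambda&-1\\1&0\end{pmatrix},\tag{4}$$
with parameter $E$. Then $(x_1,x_0,x_{-1})=\ell(E)$. Direct calculation and (3) give
$$Q_0=Q_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q_2=\begin{pmatrix}1+(E-\lambda)^2&\lambda-E\\ \lambda-E&1\end{pmatrix}.$$
So $s_1=0$ and $s_2=1$. Lemma 1 gives $s_k\ge F_{k-2}$ for $k\ge1$, and hence
$$|x_k'(E)|\ge F_{k-2}\sqrt{1-x_k(E)^2}\qquad\text{whenever }|x_k(E)|\le1.$$
If the forward orbit of $\ell(E)$ is bounded, Lemma 2 now gives $\limsup\varphi^{-k}|x_k'(E)|>0$. Since $x_k'(E)$ is the middle coordinate of $DT^k\ell'(E)$, the first assertion follows.

A point on a stable manifold of $\Lambda$ has bounded forward orbit, and every vector tangent to that manifold tends to zero under $DT^k$. So $\ell'(E)$ is not such a vector. As $S$ is two-dimensional, the intersection is transversal. ∎

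## 3. Proof of hyperbolicity

When $x_kx_{k+1}\neq0$, put $\rho_k=x_{k+2}/(x_{k+1}x_k)$. By (1),
$$\rho_k+\frac{x_{k-1}}{x_{k+1}x_k}=2.\tag{5}$$

**Lemma 3.** *Let $p\in S$, and suppose that $|x_k|,|x_{k+1}|\ge1$ and $\rho_k\ge1$ for some $k$. Then $|x_n|\ge1$ and $\rho_n\ge1$ for all $n\ge k$, and the forward orbit of $p$ is unbounded.*

*Proof.* We have $|x_{k+2}|\ge|x_{k+1}x_k|\ge|x_k|\ge1$. So (5) gives $\rho_{k+1}\ge1$. Continue by induction, and apply Lemma 2. ∎

**Proof of Theorem B.**

*Compactness.* Suppose $|x_k|,|x_{k+1}|\ge1$. One of the two terms on the left of (5) is at least $1$. The recursion (1) and the function $G$ are unchanged by reversing the sequence. So Lemma 3, applied forwards or backwards, shows that the orbit is unbounded.

On $\Lambda$, therefore, $|x_k|\ge1$ implies $|x_{k\pm1}|<1$. The equation of $S$ can be written as
$$(x_k-x_{k+1}x_{k-1})^2=(1-x_{k+1}^2)(1-x_{k-1}^2)+\lambda^2/4,$$
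so $|x_k|\le2+\lambda/2$ on $\Lambda$. Thus $\Lambda$ is the set of points of $S$ whose orbit stays in a fixed closed cube, and it is compact. By its definition, it is the maximal invariant set in each of its bounded neighbourhoods.

*An expanded vector.* For $0<\theta<\pi$, the section $S\cap\{y=\cos\theta\}$ is the ellipse
$$\gamma(t)=\big(R\cos(t+\theta),\ \cos\theta,\ R\cos t\big),\qquad R=\sqrt{1+\frac{\lambda^2}{4\sin^2\theta}}.$$
Choose $d>1$ with $d+d^{-1}=2R$, and set
$$M_0=e^{\theta J},\qquad M_1=\operatorname{diag}(d,d^{-1})\,e^{(t+\theta)J},$$
with parameter $t$. Then $(x_1,x_0,x_{-1})=\gamma(t)$, $Q_0=0$ and $Q_1=\mathrm{Id}$. Lemma 1 gives, for $k\ge0$,
$$\|DT^k\gamma'(t)\|\ge F_{k-1}\sqrt{1-x_k^2}\qquad\text{whenever }|x_k|\le1.\tag{6}$$
Note also that $\|\gamma'(t)\|\le2R$.

*Uniform growth.* By Lemma 2, the open sets $\{|x_k|<1-\delta\}$, with $k\ge0$ and $\delta>0$, cover $\Lambda$. By compactness and invariance, there are $L$ and $\delta>0$ such that every orbit in $\Lambda$ satisfies $|x_k|<1-\delta$ at least once among any $L+1$ consecutive indices.

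Given $p\in\Lambda$ and $n>L$, choose such indices $i\in[0,L]$ and $j\in[n,n+L]$. Apply (6) at $T^ip$ with $k=j-i$. Here $R$ is bounded in terms of $\delta$ and $\lambda$. Since $DT^{\pm1}$ is bounded on $\Lambda$, changing each end of the orbit segment by at most $L$ steps costs a bounded factor. Hence there is $c>0$ with
$$\|DT^n|_{T_pS}\|\ge c\,\varphi^n\qquad(p\in\Lambda,\ n\ge0).\tag{7}$$

*The splitting.* We use the following standard criterion ([Yo]; see also [ABY, Proposition 2.1]).

> A continuous $SL(2,\mathbb R)$ cocycle over a homeomorphism of a compact space is uniformly hyperbolic if there are $c>0$ and $\kappa>1$ such that all its $n$-step products have norm at least $c\kappa^n$.

Since $\det DT=-1$ and $G\circ T=G$, the map $T^2$ preserves the area form $(dx\wedge dy\wedge dz)/dG$ on $S$. The surface $S$ is a four-punctured sphere [Go], so it has a continuous tangent frame of unit area. In this frame, $DT^2$ is an $SL(2,\mathbb R)$ cocycle over $T^2|_\Lambda$. By (7), it is uniformly hyperbolic.

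Its stable and unstable lines consist of the vectors that decay in forward and backward time, respectively. They are therefore also $DT$-invariant, and $\Lambda$ is hyperbolic for $T$. ∎

**Remark.** By (6) and Lemma 2, the stable manifolds are transversal to each ellipse $S\cap\{y=b\}$ with $|b|<1$. The involution $(x,y,z)\mapsto(z,y,x)$ preserves these ellipses and conjugates $T$ to $T^{-1}$, so the unstable manifolds are transversal to them too. Applying $T$, we find that the unstable manifolds are transversal to $S\cap\{z=b\}$. The case $b=0$ is [DGY, Proposition 3.1].

## 4. Proof of Corollary C

Following [PT, Chapter 4], a Cantor set $K\subset\mathbb R$ is *dynamically defined* if there are finitely many disjoint compact intervals $I_j$ with endpoints in $K$, and an expanding $C^{1+\eta}$ map $\psi$ on their union, such that:

* each $\psi(I_j)$ is the convex hull of a union of the intervals $I_i$;
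* $K=\bigcap_{n\ge0}\psi^{-n}\big(\bigcup_jI_j\big)$;
* $\psi^n(K\cap I_j)=K$ for every $j$ and all large $n$.

The local and global Hausdorff and box dimensions of such a set coincide [PT].

**The horseshoe.** We use the known topological type of $\Lambda$: the map $T|_\Lambda$ is conjugate to a mixing subshift of finite type. Indeed, [DG09, Theorem 3(ii)] gives an explicit primitive $6\times6$ transition matrix for small $\lambda$. The conjugacy class is locally constant in $\lambda$, by Theorem B, the bound $|x_k|\le2+\lambda/2$, and structural stability.

We also use the following general facts about such horseshoes [PT, Chapter 4 and Appendices 1–2; KH].

* A point whose forward orbit stays close to $\Lambda$ lies on a local stable manifold of $\Lambda$.
* $\Lambda$ has a Markov partition into small disjoint rectangles $\Pi_i$, with a primitive transition matrix $A$.
* Holonomies along local stable manifolds extend to $C^{1+\eta}$ diffeomorphisms. Their derivatives are bounded above and below on uniformly transversal arcs.

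**The expanding map.** The forward orbits of $\ell(\Sigma)$ are uniformly bounded, so they approach $\Lambda$ uniformly. Thus $T^n\ell(\Sigma)$ lies in the local stable manifolds for large $n$.

By Theorem A, compactness of $\Sigma$ and the inclination lemma, for each large $n$ we can cover $\Sigma$ by finitely many disjoint intervals $I$ with endpoints in $\Sigma$ and with the following property. The arc $T^n\ell(I)$ is $C^1$-close to an unstable arc across some $\Pi_i$, it crosses each stable leaf of $\Pi_i$ once, and the crossing points form $T^n\ell(I\cap\Sigma)$. Call $I$ a *piece of level $n$ and type $i$*. By the Markov property, it contains $(A^k)_{ij}$ pieces of level $n+k$ and type $j$.

Fix a level $m$ at which all types occur. Take $n$ so large that every entry of $A^{n-m}$ exceeds the number of pieces of level $m$. Assign to each piece $I$ of level $n$ a piece $I^*$ of level $m$ and the same type. By the choice of $n$, we can arrange that the pieces inside any one piece of level $m$ are assigned all the pieces of level $m$. Define
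$$\psi|_I=(T^m\circ\ell)^{-1}\circ(\text{stable holonomy})\circ T^n\circ\ell\ :\ I\to I^*.$$

This is a $C^{1+\eta}$ diffeomorphism taking $I\cap\Sigma$ onto $I^*\cap\Sigma$. It is expanding if $n$ is large, because $m$ is fixed. Each $I^*$ is the convex hull of the pieces of level $n$ that it contains, and $\psi^2(I\cap\Sigma)=\Sigma$ by construction.

Finally, every component of the domain of $\psi^k$ meets $\Sigma$, and the lengths of these components tend to zero. So the intersection of these domains is $\Sigma$. Hence $\Sigma$ is dynamically defined.

**Exact dimensionality.** By [DG12, Theorem 1.1 and Remark (e)], if $0<\lambda_0\le\infty$ and transversality holds for all $\lambda\in(0,\lambda_0)$, then $dN$ is exact-dimensional for all these $\lambda$. Theorem A allows $\lambda_0=\infty$. ∎

## 5. Proof that all gaps are open

The inclusion $N(\mathbb R\setminus\Sigma)\subset\mathbb Z+\varphi\mathbb Z$ is the gap labelling theorem [BBG]. The labels $0$ and $1$ belong to the unbounded gaps. So fix $\beta\in(0,1)\cap(\mathbb Z+\varphi\mathbb Z)$. We must find $E\notin\Sigma$ with $N(E)=\beta$.

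**Translation numbers.** Parametrize the rays in $\mathbb R^2$ by $t\mapsto(\cos\pi t,\sin\pi t)$. The action of $M\in SL(2,\mathbb R)$ on rays lifts to an increasing homeomorphism $g$ of $\mathbb R$ with $g(t+1)=g(t)+1$. For $j\in\mathbb Z$, the map $g-j$ is a lift of $(-1)^jM$.

The translation number $r(g)=\lim g^n(t)/n$ has the following standard properties [KH, Chapter 11].

* It is continuous and nondecreasing in $g$, and $r(g^n)=n\,r(g)$.
* For all $t$, $|g(t)-t-r(g)|<1$.
* It is positive, zero or negative according as $g>\mathrm{id}$, $g$ has a fixed point, or $g<\mathrm{id}$.

Moreover, with $x=\frac12\operatorname{tr}M$,
$$\cos\pi r(g)=\begin{cases}x&\text{if }|x|<1,\\ \operatorname{sign}x&\text{if }|x|\ge1.\end{cases}\tag{8}$$
Indeed, in the first case $M$ is conjugate to a rotation. In the second, it has a real eigenvalue with the sign of $x$.

**Normalization.** Lift both matrices in (4) so that $\frac12\mapsto1$, and put $\widetilde M_{k+2}=\widetilde M_k\widetilde M_{k+1}$. For $k\ge1$, $M_k$ is the transfer matrix over the sites $1,\dots,F_k$ at phase $\omega=0$ [Su].

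Up to a bounded error, $\widetilde M_k(0)$ counts the sign changes of the Dirichlet solution on these sites. By Sturm's oscillation theorem [Te, Chapter 4], it therefore counts the Dirichlet eigenvalues above $E$, again up to a bounded error. Hence $r(\widetilde M_k)/F_k\to1-N(E)$.

Write $1-\beta=a+b\alpha$ with $a,b\in\mathbb Z$, and set
$$j_k=aF_k+bF_{k-1},\qquad g_k=\widetilde M_k-j_k,\qquad r_k(E)=r(g_k),\qquad y_k=(-1)^{j_k}x_k .$$
Thus $y_k$ is the half-trace belonging to $g_k$. Since $j_{k+2}=j_{k+1}+j_k$ and $j_k/F_k\to1-\beta$, we have
$$g_{k+2}=g_kg_{k+1},\qquad \frac{r_k(E)}{F_k}\to\beta-N(E).\tag{9}$$
Any three consecutive signs $(-1)^{j_k}$ have product $1$. Hence
$$G(y_{k+2},y_{k+1},y_k)=\frac{\lambda^2}4,\qquad \frac{y_{k+2}}{y_{k+1}y_k}=\rho_k\quad\text{(when defined)}.\tag{10}$$

**Step 1: two consecutive $r_k$ vanish at the same energy.** Since $N(-3)=0$ and $N(\lambda+3)=1$, (9) and the intermediate value theorem give, for each large $n$, an energy $E_n\in[-3,\lambda+3]$ at which $r_n+r_{n+1}=0$. We claim that both terms vanish if $n$ is large.

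If they do not, then at $E_n$ one of $g_n,g_{n+1}$ is $>\mathrm{id}$ and the other is $<\mathrm{id}$. Since $g_k=g_{k+2}g_{k+1}^{-1}$, downward induction shows that these inequalities alternate for $0\le k\le n+1$.

Let $h_k$ be whichever of $g_k^{\pm1}$ is $>\mathrm{id}$. For $k\le n-1$, the map $h_k$ is the product of $h_{k+1}$ and $h_{k+2}$ in some order, so $h_k\ge h_{k+1}$. Therefore
$$h_k\ge h_{k+2}^2\quad\text{and}\quad 0<|r_{k+2}|\le\tfrac12|r_k|\qquad(0\le k\le n-2).$$

The functions $r_0,r_1$ are bounded on $[-3,\lambda+3]$. So $r_{n-2},r_{n-1},r_n$ are nonzero and $O(2^{-n/2})$. By (8), the point $(y_n,y_{n-1},y_{n-2})$ is then arbitrarily close to $(1,1,1)$ when $n$ is large. Since $G(1,1,1)=0$, this contradicts (10), and the claim follows.

**Step 2: this energy lies in the required gap.** Fix $n$ and $E$ with $r_n(E)=r_{n+1}(E)=0$. By (8), $|x_n|,|x_{n+1}|\ge1$.

Let $m\ge0$ be the least index with $|x_m|,|x_{m+1}|\ge1$. Then $|x_{m-1}|\le1$, either by minimality or because $x_{-1}=1$. So $\rho_m\ge1$ by (5). Lemma 3 shows that $\rho_k\ge1$ for all $k\ge m$ and that the forward orbit of $\ell(E)$ is unbounded. Thus $E\notin\Sigma$.

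Suppose that $r_k=r_{k+1}=0$ for some $k\ge n$. Then $y_k,y_{k+1}\ge1$ by (8), and so $y_{k+2}\ge1$ by (10). By (8) again, $r_{k+2}$ is an even integer. At a fixed point $t$ of $g_{k+1}$,
$$|g_{k+2}(t)-t|=|g_k(t)-t|<1.$$
Hence $|r_{k+2}|<2$, and so $r_{k+2}=0$.

By induction, $r_k(E)=0$ for all $k\ge n$. Now (9) gives $N(E)=\beta$. ∎
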